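\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\bO}{{\bf O}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bD}{{\bf D}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\sS}{\mathscr S}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Orthogonal Dual Hyperovals and the Spreads They Determine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For large odd composite $n$ there are more than $2^{n(2\rho(n)-3)}$ inequivalent orthogonal dual hyperovals of rank $n$, where $\rho(n)$ is the number of prime factors of $n$. This exceeds the square of the bound of Dempwolff and Kantor. The proof recovers an orthogonal spread from any one of its dual hyperovals, provided that the spread comes from a field larger than $\F_2$.
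\end{abstract}

\section{Introduction}

An \emph{orthogonal dual hyperoval} (DHO) \emph{of rank $n$} is a set of $2^n$ totally singular $n$-spaces of $V^+(2n,2)$, any two of which meet in a point, with no point lying in three of them. The rank is necessarily odd. An \emph{equivalence} of DHOs is a linear isomorphism carrying one to the other. For background see \cite{Yo}.

Dempwolff and Kantor obtained such DHOs from \emph{orthogonal spreads}, that is, partitions $\bO$ of the singular points of $V^+(2n+2,2)$ into totally singular $(n+1)$-spaces. If $P$ is a point of $Y\in\bO$, then
$$\bO/P:=\{\gen{X\cap P^\perp,P}/P \mid X\in\bO-\{Y\}\}$$
is an orthogonal DHO in $P^\perp/P$ \cite[Thm.~1.1]{DK}. Using the semifields of \cite{KW}, they produced more than
\begin{equation}\label{old}
2^{n(\rho(n)-2)}/n^2
\end{equation}
inequivalent orthogonal DHOs for odd composite $n$ \cite[Thm.~1.2]{DK}. Here $\rho(n)$ counts the prime factors of $n$ with multiplicity. As far as we know, this has remained the best general bound. Our aim is to double its exponent:

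\begin{theorem}\label{Count}
Let $n$ be odd and composite.
\begin{enumerate}
\item[\rm(a)] If $n$ is sufficiently large, there are more than $2^{n(2\rho(n)-3)}$ pairwise inequivalent orthogonal {\rm DHO}s in $V^+(2n,2)$.
\item[\rm(b)] For every $n$ with $\rho(n)\ge3$ there are more than $2^{n(2\rho(n)-5)}$.
\end{enumerate}
\end{theorem}

The number in (a) is larger than the square of \eqref{old}. Part (b) improves \eqref{old} for each $n$ for which \eqref{old} exceeds $1$.

Our spreads come from the ``up and down process'' of Kantor and Williams \cite{Ka1,KW0,KW}, which descends along a chain of subfields and chooses a nonsingular point at each step. In \cite{KW0,KW,KW1} these points are fixed by a large group, and the group is used to decide isomorphism. This leaves at most about $2^n$ choices per step. We allow all of the more than $2^{2n}$ points, so that no group is available and the choices have to be recovered from the geometry.

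A nonsingular point $N$ projects $\bO$ to a symplectic spread $\bO/N$. Call $N$ \emph{special} if the kernel of $\bO/N$ is larger than the ground field.

\begin{theorem}\label{Lift}
Let $n$ be odd and sufficiently large. Let $\bO$ and $\bO'$ be orthogonal spreads of $V^+(2n+2,2)$, each having a special point, and let $P$ and $P'$ be any singular points. Then every equivalence $\bO/P\to\bO'/P'$ is induced by a unique isometry sending $\bO$ to $\bO'$ and $P$ to $P'$.
\end{theorem}

A lifting theorem covering both families in \cite[Thms.~1.2 and 1.3]{DK} was asked for in \cite[Sec.~8(c)]{DK}. Theorem~\ref{Lift} provides one for large $n$, and it also shows that $P$ must go to $P'$. It leads to an exact weighted count of the DHOs arising from a chain of fields (Theorem~\ref{Mass}). The same count gives the following

\begin{theorem}\label{Spreads}
For sufficiently large odd composite $n$ there are more than $2^{n(2\rho(n)-5)}$ pairwise inequivalent orthogonal spreads in $V^+(2n+2,2)$.
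\end{theorem}

``Sufficiently large'' refers to an absolute, effective constant, which we have not computed. We obtain no new bound for prime $n$; see Section~\ref{Remarks}.

\section{Lifts, projections and special points}

Throughout, $q$ is a power of $2$, and $k\ge3$ and $n\ge5$ are odd. Let $\overline V=V^+(2k+2,q)$ have quadratic form $Q$ and bilinear form $(\ ,\ )$. In the \emph{binary} case $q=2$ and $k=n$, and we identify points with nonzero vectors. In general we identify a nonsingular point with its unique vector $N$ satisfying $Q(N)=1$. A semilinear isometry is a semilinear bijection preserving the form up to its field automorphism.

If $\bO$ is an orthogonal spread of $\overline V$, then $\bO/N:=\{\gen{X\cap N^\perp,N}/N\mid X\in\bO\}$ is a symplectic spread of $N^\perp/N$. Every symplectic spread of $N^\perp/N$ arises in this way from exactly two orthogonal spreads, its \emph{lifts}. They lie in different classes of maximal totally singular subspaces and are interchanged by the reflection in $N$ (\cite[Sec.~3]{Ka1}, \cite[Def.~2.3]{DK}). The stabilizer of $N$ in the orthogonal group induces the full symplectic group on $N^\perp/N$, with kernel generated by that reflection. This gives the following standard fact.

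\begin{lemma}\label{Standard}
Each semilinear isometry $\bO/N\to\bO'/N'$ is induced by a unique semilinear isometry $\bO\to\bO'$ sending $N$ to $N'$.
\end{lemma}

We identify $N^\perp/N$ with a complement $V$ of $\gen N$ in $N^\perp$. If $S\in\bS=\bO/N$ corresponds to $X\in\bO$, then
\begin{equation}\label{hat}
X\cap N^\perp=\{v+Q(v)^{1/2}N\mid v\in S\}.
\end{equation}
The \emph{kernel} $K$ of $\bS$ consists of the additive maps sending each member into itself. It is a field \cite[Sec.~3.1]{Demb} containing $\F_q$, and its degree over $\F_q$ divides $k$. In particular this degree is odd, and is at least $3$ if $N$ is special.

Call an operator $g$ of $V$ \emph{alternating} if $(gv,v)=0$ for all $v$; it is then self-adjoint. Since $Kv$ is totally isotropic, all $\lambda\in K$ are alternating, and $\lambda\mapsto Q(\lambda v)^{1/2}$ is $\F_q$-linear for each $v$.

The next lemma is essentially \cite[Prop.~2.6]{DK}.

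\begin{lemma}\label{Isometry}
In the binary case, let $P\in Y\in\bO$ and $P'\in Y'\in\bO'$. Every equivalence $\Phi\colon\bO/P\to\bO'/P'$ is an isometry sending $Y/P$ to $Y'/P'$.
\end{lemma}

\begin{proof}
The points covered by $\bO/P$ are the singular points outside $Y/P$. So the quadratic form $Q+Q\circ\Phi$ is nonzero on at most $2^{n+1}<2^{2n}/4$ vectors, and hence is $0$. Both assertions follow.
\end{proof}

\begin{proposition}\label{Unique}
If $q\ge8$, an orthogonal spread has at most one special point.
\end{proposition}

\begin{proof}
Let $N\ne N'$ be special, with kernels $K$ and $K'$.

\smallskip
{\sc Case 1:} $c:=(N,N')\ne0$. Use $V=\gen{N,N'}^\perp$ for both points. If $v\in V$ is singular, $\lambda\in K$ and $\lambda'\in K'$, then by \eqref{hat} one member of $\bO$ contains both $\lambda v+Q(\lambda v)^{1/2}N$ and $\lambda'v+Q(\lambda'v)^{1/2}N'$. Thus
\begin{equation}\label{square}
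(\lambda v,\lambda'v)^2=c^2Q(\lambda v)Q(\lambda'v).
\end{equation}
Fix a singular $v\ne0$ in $V$. As $[K:\F_q]\ge3$, some $\lambda\in K-\F_q$ has $Q(\lambda v)=0$. Since $\dim V\ge6$, the space $v^\perp\cap V$ is spanned by singular vectors. As $\lambda^2v\notin\gen v$, one of these, $w$, has $(\lambda^2v,w)\ne0$.

Replace $v$ by $v+tw$ in \eqref{square}. The result is an identity of degree at most $4<q$ in $t$, and its linear term gives $(\lambda^2v,w)Q(\lambda'v)=0$. Hence $Q(\lambda'v)=0$ for all $\lambda'\in K'$ and all singular $v\in V$. Then $(\lambda'^2v,w)=0$ for all perpendicular singular $v,w\in V$. It follows that $\lambda'^2v\in\gen v$, so $K'=\F_q$, a contradiction.

\smallskip
{\sc Case 2:} $(N,N')=0$. Now $u:=N+N'$ is singular; let $u\in Y\in\bO$. Choose $X\in\bO-\{Y\}$ and write $N=e+f$ with $e\in X$, $f\in Y$, so that $(e,f)=1$. Put $U=X\cap f^\perp$ and identify $Y\cap e^\perp$ with the dual space $U^*$. Then $u\in U^*$.

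The members of $\bO/N$ other than $U^*$ are the graphs in $U\oplus U^*$ of certain symmetric bilinear forms $C$ on $U$. Define $a=a_C\in U^*$ by $C(x,x)=a(x)^2$. The corresponding member of $\bO$ is
$$\{\alpha e+x+a(x)f+C(x,\cdot)+(\alpha+a(x))a\mid \alpha\in\F_q,\ x\in U\}$$
(compare \cite[Sec.~3.2]{DK}). Such a vector is perpendicular to $N'$ exactly when $\alpha=a(x)+u(x)$. Adding $a(x)N'$ to it, we see that $\bO/N'$ is described in the same way by the ``twisted'' forms
\begin{equation}\label{twist}
C'(x,z)=C(x,z)+a(x)u(z)+u(x)a(z).
\end{equation}
Both kernels act on $U$. The elements of $K$ are self-adjoint for every $C$, and those of $K'$ for every $C'$.

Take $\lambda\in K-\F_q$ and $\lambda'\in K'-\F_q$. Neither $u\circ\lambda$ nor $u\circ\lambda'^2$ is a multiple of $u$. So there is $x\in U$ with $u(x)=0$ and $u(\lambda x)u(\lambda'^2x)\ne0$. As $C$ varies, $y=C(x,\cdot)$ runs through $U^*$. Put $y'=C'(x,\cdot)=y+y(x)^{1/2}u$. Then $a(\lambda x)^2=y(\lambda^2x)$ and $a(\lambda'x)^2=y'(\lambda'^2x)$. Evaluating \eqref{twist} at $(\lambda'x,\lambda x)$ gives
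$$y'(\lambda'\lambda x)=y(\lambda\lambda'x)+y'(\lambda'^2x)^{1/2}u(\lambda x)+y(\lambda^2x)^{1/2}u(\lambda'x).$$
Substitute $y=t^4y_0$, where $y_0(x)=1$. We get an identity of degree at most $4<q$ in $t$, in which the coefficient of $t$ is $u(\lambda'^2x)^{1/2}u(\lambda x)\ne0$. This is impossible.
\end{proof}

\section{Recovering a symplectic spread}\label{Recover}

In this section $\bS$ is a symplectic spread of $V=V(2n,2)$ with kernel $K\ne\F_2$, and $\Tr$ is the absolute trace.

\begin{lemma}\label{Rank}
Let $h$ be an alternating operator commuting with some $\lambda\in K-\F_2$. If the form $(hv,w)$ vanishes on a subspace of codimension at most $2$ of each $S\in\bS$, then $h\in K$.
\end{lemma}

\begin{proof}
Let $L=\F_2(\lambda)$ and define an $L$-bilinear form $b$ by $\Tr(\mu b(v,w))=(\mu hv,w)$ for $\mu\in L$. It is alternating, since $(\mu^2hv,v)=(h\mu v,\mu v)=0$. So the rank of $(hv,w)$ on $S$ is a multiple of $2[L:\F_2]\ge6$. By hypothesis this rank is at most $4$. Hence $hS\subseteq S^\perp=S$.
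\end{proof}

\begin{lemma}\label{Extend}
Let $R$ have codimension $2$ in $V$, and let $\beta$ be an alternating form on $R$ that vanishes on $S\cap R$ for each $S\in\bS$. Then there is $\kappa\in K$ with $\beta(v,w)=(\kappa v,w)$ on $R$.
\end{lemma}

\begin{proof}
For a suitable $K$-basis $(e_i)$ we have $R=\bigoplus A_ie_i$, where either two of the $A_i$ equal $\ker\Tr$ or one has codimension $2$ in $K$, and all the others equal $K$. Since $\beta(v,\lambda v)=0$ whenever $v,\lambda v\in R$, the form $\beta$ vanishes on each $A_ie_i$.

Fix $i\ne j$. Suppose that $st=s't'\ne0$ with $s,s'\in A_i$ and $t,t'\in A_j$. Taking $v=se_i+t'e_j$ and $\lambda=s'/s$ gives $\beta(se_i,te_j)=\beta(s'e_i,t'e_j)$. Thus $\beta(se_i,te_j)=f(st)$ for a function $f$ that is additive on each $sA_j$ and each $tA_i$.

We claim that $f$ is the restriction of an additive map on $K$. This is clear if $A_i$ or $A_j$ is $K$. Otherwise $H_s:=sA_j$ is the hyperplane $\Tr(z/s)=0$. Take nonzero $s_1,s_2,s_3\in A_i$ with sum $0$. Their inverses are linearly independent, because $\F_4\not\subseteq K$. After subtracting an additive map, we may assume that $f$ vanishes on $H_{s_1}$ and $H_{s_2}$. If $1/s,1/s',1/s''$ are independent, then $H_s$ is spanned by its intersections with $H_{s'}$ and $H_{s''}$. So $f$ vanishes on $H_{s_3}$. It then vanishes on every $H_s$, since $1/s$ is independent of some two of the $1/s_l$. This proves the claim.

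Write $f(z)=\Tr(c_{ij}z)$. Then $\beta$ is the restriction of the form
$$\Big(\sum s_ie_i,\sum t_ie_i\Big)\mapsto\Tr\sum_{i<j}c_{ij}(s_it_j+s_jt_i).$$
This form is $(hv,w)$ for an alternating $h$ commuting with $K$. Now use Lemma~\ref{Rank}.
\end{proof}

For $0\ne p\in Y\in\bS$, let $\bS/p:=\{\gen{S\cap p^\perp,p}/\gen p\mid S\in\bS-\{Y\}\}$.

\begin{proposition}\label{Symplectic}
Let $\bS'$ be a second such spread, with kernel $K'\ne\F_2$, and let $0\ne p'\in Y'\in\bS'$. Every isometry $p^\perp/\gen p\to p'^\perp/\gen{p'}$ sending $\bS/p$ to $\bS'/p'$ and $Y/\gen p$ to $Y'/\gen{p'}$ is induced by an isometry $\bS\to\bS'$ sending $p$ to $p'$.
\end{proposition}

\begin{proof}
By Witt's theorem we may assume that both spreads lie in $V$, that $p=p'$ and $Y=Y'$, and that the given isometry is $1$. There is then a bijection $S\mapsto S'$ such that, for $S\ne Y$,
$$S'\cap p^\perp=\{v+\varphi(v)p\mid v\in S\cap p^\perp\}.$$
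Here $\varphi$ is a function on $(p^\perp-Y)\cup\{0\}$ that is additive on each $S\cap p^\perp$. We first show that $\varphi$ is linear.

Let $\lambda'\in K'-\F_2$, $r=\lambda'p\in Y$ and $R=\gen{p,r}^\perp$. The restriction of $(\lambda'v,w)$ to $R$ has $p$ in its radical, so it vanishes on every $S\cap R$. By Lemma~\ref{Extend} there is $\kappa\in K$ such that $\delta(v,w):=((\lambda'+\kappa)v,w)$ vanishes on $R$. An invertible operator cannot map $R$ into $R^\perp$, so $\kappa\notin\F_2$. Since $\kappa p\in\gen{p,r}$, it follows that $\kappa p\in r+\gen p$. Hence $\delta(p,p^\perp)=0$.

Fix $w_0\in p^\perp-R$. For $S\ne Y$ choose $w\in S\cap p^\perp$ with $(r,w)=1$, so that $w+w_0\in R$. If $v\in S\cap R$, then
$$0=\big(\lambda'(v+\varphi(v)p),\,w+\varphi(w)p\big)=(\lambda'v,w)+\varphi(v)=\delta(v,w_0)+\varphi(v).$$
So on $R-Y$ the function $\varphi$ agrees with a linear functional vanishing at $p$.

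Do this for two elements $\lambda'$ that are independent modulo $\F_2$, obtaining hyperplanes $R_1,R_2$ of $p^\perp$. The two functionals agree on $(R_1\cap R_2)-Y$, which spans $R_1\cap R_2$. So they have a common extension $f$ to $p^\perp$. Each $S\cap p^\perp$ with $S\ne Y$ is spanned by its intersections with $R_1$ and $R_2$. Hence $\varphi$ is the restriction of $f$.

The isometry $v\mapsto v+f(v)p$ of $p^\perp$ extends to $V$, so we may assume that $S\cap p^\perp=S'\cap p^\perp$ for all $S$. Then $S'=S$ or $S'=\tau S$, where $\tau v=v+(v,p)p$. For fixed $S_1\ne Y$, the $2^{n-1}$ vectors $v+p$ with $v\in S_1-p^\perp$ lie in distinct members $S_2\ne S_1,Y$. For each of these the same alternative holds as for $S_1$, since otherwise $S_1'\cap S_2'\ne0$. Thus an alternative that occurs at all occurs for more than half of the $2^n$ members $S\ne Y$. So $\bS'=\bS$ or $\bS'=\tau\bS$. As $\tau$ fixes $p^\perp$ pointwise, we are done.
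\end{proof}

\begin{corollary}\label{Marked}
Let $N,N'$ be special points of binary orthogonal spreads $\bO,\bO'$, and let $P\in N^\perp$ and $P'\in N'^\perp$ be singular points. An equivalence $\Phi\colon\bO/P\to\bO'/P'$ that sends $N+\gen P$ to $N'+\gen{P'}$ is induced by an isometry $\bO\to\bO'$ sending $N$ to $N'$ and $P$ to $P'$.
\end{corollary}

\begin{proof}
Let $p$ be the image of $P$ in $N^\perp/N$. Then $\gen{N,P}^\perp/\gen{N,P}=p^\perp/\gen p$, and $\bO/P$ projects to $(\bO/N)/p$ in this space. Lemma~\ref{Isometry}, Proposition~\ref{Symplectic} and Lemma~\ref{Standard} give an isometry $\bO\to\bO'$ that sends $N$ to $N'$ and $P$ to $P'$, and that agrees with $\Phi$ on $p^\perp/\gen p$. On $P^\perp/P$ it differs from $\Phi$ at most by the reflection in $N+\gen P$. That reflection is excluded, since it moves $Y/P$.
\end{proof}

\section{Operators of bounded rank}

In this section and the next, $V$ is a binary symplectic space of dimension $2n$, and $n$ is sufficiently large. \emph{Bounded} means bounded by an absolute constant, independent of the spreads, fields and operators involved. A subspace is \emph{large} if it has bounded codimension.

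For operators, $g\approx h$ means that $g+h$ has bounded rank. For a quadratic form, $f\approx0$ means that its polar form has bounded rank. If $g$ and $\lambda$ are self-adjoint, the polar forms of $Q(gv)$, $Q(g\lambda v)$ and $(gv,\lambda v)$ are given respectively by the operators
$$g^2,\qquad \lambda g^2\lambda,\qquad [g,\lambda]:=g\lambda+\lambda g.$$

\begin{lemma}\label{Quadrics}
Let $f,f_1,\dots,f_s$ be quadratic forms on $V$, with $s$ bounded. Let $Z$ be the set of common zeros of the $f_i$, and let $M$ be a large subspace.
\begin{enumerate}
\item[\rm(a)] If $f$ vanishes on all but $O(2^n)$ vectors of $Z\cap M$, then $f+\sum c_if_i\approx0$ for some $c_i\in\F_2$.
\item[\rm(b)] If some coset of $M$ misses $Z$, then $\sum c_if_i\approx0$ for some $c_i\in\F_2$ not all $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the polar form of $f$ has rank $r$ on $M$, the mean of $(-1)^f$ on a coset of $M$ has absolute value at most $2^{-r/2}$. Also $1_Z=2^{-s}\sum_c(-1)^{\sum c_if_i}$. In (b) the mean of $1_Z$ on the coset is $0$, so some term with $c\ne0$ has a mean of absolute value at least $2^{-s}$.

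For (a), recall Warning's theorem \cite[Thm.~6.11]{LN}: polynomials on $\F_2^l$ whose degrees have sum $d$, and which have a common zero, have at least $2^{l-d}$ common zeros. So the mean of $(-1)^f1_Z$ on $M$ is at least $4^{-s}-O(2^{-n})$. Now expand $1_Z$.
\end{proof}

Given a spread $\bS$ of $V$, call an operator $h$ \emph{tame} if $\dim(hS+S)/S$ is bounded for $S\in\bS$. Sums and products of boundedly many tame operators are tame. We need an approximate form of Schur's lemma.

\begin{lemma}\label{Schur}
If a product of boundedly many tame operators is $\approx0$, then so is one of the factors.
\end{lemma}

\begin{proof}
It suffices to show that a tame $h$ has bounded rank or bounded nullity. Let $A=\ker h$ and $B={\rm Im}\,h$. Then $\dim(S\cap A)+\dim(S\cap B)\ge n-O(1)$ for all $S\in\bS$. The average of $|S\cap A|-1$ is less than $|A|/2^n$, and likewise for $B$. So some $S$ has both $|S\cap A|-1<2|A|/2^n$ and $|S\cap B|-1<2|B|/2^n$. One of $A,B$ has dimension at most $n$, and hence meets this $S$ in dimension at most $1$. The other therefore has dimension $2n-O(1)$.
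\end{proof}

The following result locates a special point.

\begin{proposition}\label{Locate}
Let $\bO$ be a binary orthogonal spread with special point $N$, and let $K$ be the kernel of $\bO/N$. Let $E$ be a subspace of $\overline V$ of dimension at most $3$. Let $\pi$ be a form-preserving linear map from $E^\perp$ to a symplectic space $V'$ of dimension $2n$, and let $\lambda'$ be an alternating operator of $V'$ generating a field other than $\F_2$. Assume that
\begin{enumerate}
\item[\rm(i)] $(\lambda'\pi v,\pi w)=0$ whenever $X\in\bO$ and $v,w\in X\cap E^\perp$, and
\item[\rm(ii)] $\lambda'^7=1$ in case $|K|=8$ and $\dim(E\cap N^\perp)=3$.
\end{enumerate}
Then $N\in E$.
\end{proposition}

\begin{proof}
Let $V$ be a complement of $\gen N$ in $N^\perp$. As $\ker\pi\subseteq E$, Witt's theorem gives an isometry $j\colon V\to V'$ agreeing with $\pi$ on a large subspace of $V\cap E^\perp$. Put $g=j^{-1}\lambda'j$.

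Extend the form $(\lambda'\pi v,\pi w)$ to $\overline V$, and write it as $(\overline gv,w)$. Then $\overline g$ agrees with $g$ on a large subspace $M$ of $V\cap E^\perp$. By (i), $\overline g$ maps $X\cap E^\perp$ into $(X\cap E^\perp)^\perp=X+E$. Thus
\begin{equation}\label{error}
\text{if } v\in X\cap M, \text{ then } gv+\varepsilon(v)\in X \text{ for some } \varepsilon(v)\in E.
\end{equation}
In particular $(gv,w)$ vanishes on $X\cap M$, so $g$ is tame for $\bO/N$.

Let $\lambda\in K$. If $v$ and $\lambda v$ are singular vectors of $M$, they lie in a common member of $\bO$, so $(gv,\lambda v)=0$. By Lemma~\ref{Quadrics}(a), $[g,\lambda]\approx c_0+c_1\lambda^2$ with $c_i\in\F_2$. Hence $[g,\lambda^2]=[[g,\lambda],\lambda]\approx0$. Since every element of $K$ is a square,
$$[g,\lambda]\approx0\quad\text{for all }\lambda\in K.$$

Suppose that $N\notin E$. We claim that \emph{$g\approx\kappa$ for some $\kappa\in K$}. In the case singled out in (ii) we have $\prod_{\kappa\in K^*}(g+\kappa)\approx g^7+1=0$, and Lemma~\ref{Schur} applies.

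Otherwise choose a subspace $\Lambda\ni1$ of $K$ of dimension $\min([K:\F_2],4)$. Then $\dim\Lambda>\dim(E\cap N^\perp)$. Let $E_0$ be the projection of $E\cap N^\perp$ into $V$. Let $D$ be spanned by $E$, $N$ and all $(\nu/\mu)E_0$ with $\mu,\nu\in\Lambda-\{0\}$. Since $D$ has bounded dimension, only boundedly many members of $\bO$ meet it nontrivially.

The vectors $v$ such that $\mu v\in M$ and $g\mu v=\mu gv$ for all $\mu\in\Lambda$ form a large subspace. Take $v\ne0$ in this subspace with $Q(\Lambda v)=0$, and assume that the member $X$ containing $v$ satisfies $X\cap D=0$. Then $\Lambda v\subseteq X$, and $\varepsilon$ is well defined and additive on $\Lambda v$. Choose $0\ne\mu\in\Lambda$ with $\varepsilon(\mu v)\in N^\perp$, and let $e\in E_0$ be the projection of this vector.

The member of $\bO/N$ corresponding to $X$ contains $\mu gv+e$. So it contains $\nu gv+(\nu/\mu)e$ for each $\nu\in\Lambda$. Comparing \eqref{hat} with \eqref{error} and using $X\cap D=0$, we get
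$$\varepsilon(\nu v)\in(\nu/\mu)e+\gen N\quad\text{for all }\nu\in\Lambda.$$
Thus $\varepsilon$ maps $\Lambda v$ into $E\cap N^\perp$, and so cannot be injective on $\Lambda v$. Therefore $e=0$, and $\varepsilon(v)\in E\cap\gen N=0$. Hence $gv\in X$ and $Q(gv)=0$.

The condition $X\cap D=0$ excluded only $O(2^n)$ vectors. So Lemma~\ref{Quadrics}(a) gives $g^2\approx\kappa^2$ for some $\kappa\in\Lambda$. Then $(g+\kappa)^2\approx0$, and the claim follows from Lemma~\ref{Schur}.

Since $g$ and $g+1$ are invertible, $\kappa\notin\F_2$. Let $v$ be a singular vector of the large subspace $M\cap\ker(g+\kappa)$, lying in a member $X$ with $X\cap\gen{E,N}=0$. By \eqref{hat} and \eqref{error}, $\varepsilon(v)=Q(\kappa v)N$, and so $Q(\kappa v)=0$. Now Lemma~\ref{Quadrics}(a) gives $\kappa^2\approx0$ or $\kappa^2\approx1$, a contradiction.
\end{proof}

\begin{corollary}\label{Unique2}
For large $n$, a binary orthogonal spread has at most one special point.
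\end{corollary}

\begin{proof}
If $N$ and $N'$ are special, take $E=\gen{N'}$, the natural map $\pi\colon N'^\perp\to N'^\perp/N'$, and any $\lambda'\notin\F_2$ in the kernel of $\bO/N'$.
\end{proof}

\section{Proof of Theorem~\ref{Lift}}

Let $N,N'$ be the special points. Let $\bS=\bO/N$ and $\bS'=\bO'/N'$ have kernels $K$ and $K'$, and let $P\in Y\in\bO$ and $P'\in Y'\in\bO'$. By Lemma~\ref{Isometry} we may use the given equivalence to identify $P^\perp/P$ and $P'^\perp/P'$ with one orthogonal space $W$. Bars denote images in $W$; for $X\in\bO$ we write $\overline X$ for the image of $X\cap P^\perp$. There is a bijection $X\mapsto X'$ from $\bO$ to $\bO'$ with $\overline X=\overline{X'}$, and it sends $Y$ to $Y'$.

Uniqueness is easy. An isometry that preserves $\bO$ and $P$ and is trivial on $W$ fixes every $X\ne Y$. Since $P\notin X$, it fixes $X\cap P^\perp$ pointwise. So it is trivial on $P^\perp$, and hence is $1$.

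\subsection{The case $(N,P)=0$ or $(N',P')=0$}

By symmetry assume that $(N',P')=0$, and that $|K|\ge|K'|$ if $(N,P)=0$ as well. Let $p'$ be the image of $P'$ in $V'=N'^\perp/N'$. For $\lambda'\in K'-\F_2$, let $r\in Y'\cap N'^\perp$ be the vector lying over $\lambda'p'$. Let $E\subseteq P^\perp$ be the $3$-dimensional preimage of $\gen{\overline{N'},\overline r}$. Define $\pi$ as the composite
$$E^\perp\to\gen{\overline{N'},\overline r}^\perp\to p'^\perp/\gen{p'}\to p'^\perp,$$
where the last map is any linear section.

If $S'\in\bS'$ corresponds to $X'$, then $\pi(X\cap E^\perp)$ lies in $(S'\cap\gen{p',\lambda'p'}^\perp)+\gen{p'}$. The form $(\lambda'v,w)$ vanishes on this space, so Proposition~\ref{Locate}(i) holds. If $|K|=8$ and $E\subseteq N^\perp$, then $(N,P)=0$ and hence $|K'|=8$. So (ii) also holds.

Thus $N\in E$. In other words, $(N,P)=0$ and $\overline N\in\{\overline{N'},\overline{N'}+\overline r\}$. Two choices of $\lambda'$ that are distinct modulo $\F_2$ give different vectors $\overline r$. Hence $\overline N=\overline{N'}$, and Corollary~\ref{Marked} applies.

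\subsection{The case $(N,P)=(N',P')=1$}

Here $V=\gen{N,P}^\perp$ is a complement of $\gen N$ in $N^\perp$ and of $\gen P$ in $P^\perp$. The same holds for $\gen{N',P'}^\perp$. So we may regard $\bS$ and $\bS'$ as spreads of the single orthogonal space $V=W$. It suffices to prove that $\bS=\bS'$. Indeed, the isometry that is $1$ on $V$ and sends $N,P$ to $N',P'$ then maps $\bO$ to the lift of $\bS'$ containing $Y'$, which is $\bO'$.

Let $S\in\bS$ and $S'\in\bS'$ correspond to $X$ and $X'$. The singular vectors of $S$ form the subspace $S_0=X\cap V$, which has codimension at most $1$ in both $S$ and $\overline X$. Define $S_0'$ likewise. Then $S\cap S'$ has codimension at most $2$ in $S$. In particular all elements of $K'$ are tame for $\bS$.

Fix $\lambda\in K-\F_2$. We will find \emph{an element $h\in K'-\F_2$ commuting with $\lambda$}. This suffices: $h\in K$ by Lemma~\ref{Rank}, so $S/(S\cap S')$ is a vector space over $\F_2(h)$ with at most $4$ elements, and hence $S=S'$.

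For $g\in K'$ write $B_g(v)=(gv,\lambda v)$. For $g\notin\F_2$, let $Z_g$ be the set of common zeros of the six forms $Q(cv)$ and $Q(c\lambda v)$, where $c\in\{1,g,g^2\}$.

\smallskip
{\sc Step 1.} \emph{$B_{g+g^2}$ vanishes on $Z_g$.}

Let $0\ne v\in Z_g$ and $c\in\{g,g^2,g+g^2\}$. The $2$-space $T=\gen{v,\lambda v}$ lies in some $S_0\subseteq\overline X$, and so contains a vector $z\ne0$ of $S_0'$. If $B_{c^2}(v)=0$, then $cT$ is totally singular, so $cz\in S_0'\subseteq\overline X$. Then $z$ is in the radical of the alternating form $(cx,y)$ on $T$, and this form vanishes. Thus
$$B_{c^2}(v)=0\ \Longrightarrow\ B_c(v)=0.$$
If $B_g(v)+B_{g^2}(v)=1$, this implication gives successively $B_{g^2}(v)=1$, $B_{g^4}(v)=1$ and $B_{g+g^2}(v)=0$, a contradiction.

\smallskip
{\sc Step 2.} \emph{Some $g\in K'-\F_2$ satisfies $[g,\lambda]\approx0$.}

Take any $g_0\in K'-\F_2$ and put $h=g_0+g_0^2$. Then $h\notin\F_2$, since $\F_4\not\subseteq K'$. By Step 1 and Lemma~\ref{Quadrics}(a),
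$$[h,\lambda]\approx c+\lambda s^2\lambda\quad\text{for some }c,s\in K'.$$
If $s=0$, then $[h^2,\lambda]\approx0$. Otherwise the tame operator $\xi=s\lambda s+h$ satisfies $\xi^2\approx s^2c+h^2=:g_1\in K'$. If $g_1\notin\F_2$, then $s[\lambda,g_1]s=[\xi,g_1]\approx0$, and we take $g=g_1$. If $g_1\in\F_2$, then $\xi\approx g_1$ by Lemma~\ref{Schur}. In that case $\lambda\approx s^{-2}(h+g_1)\in K'$, and we take $g=h$.

\smallskip
{\sc Step 3.} With $g$ as in Step 2, put $h=g+g^2\notin\F_2$. If $B_h=0$, then $[h,\lambda]=0$, as required. Otherwise, since $B_h\approx0$, we have $B_h=1$ on a coset of a large subspace. This coset misses $Z_g$ by Step 1.

By Lemma~\ref{Quadrics}(b), $c\approx\lambda c'\lambda$ for some $c,c'\in\gen{1,g^2,g^4}$ not both $0$. Then neither is $0$, and $c\approx c'\lambda^2$. Thus $g':=c/c'\in K'$ and $\kappa:=\lambda^2\in K-\F_2$ satisfy $g'\approx\kappa$. It remains to show that $g'=\kappa$, for then $g'$ is the desired element.

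\smallskip
{\sc Step 4.} Let $\delta=g'+\kappa$, $D={\rm Im}\,\delta$ and $M=\ker\delta$. Then $M=V\cap D^\perp$ is large. Since $\kappa^2$ and $\kappa^2+1$ are invertible, Lemma~\ref{Quadrics}(a) provides a singular $v\in M$ with $Q(\kappa v)=1$, lying in a member $X$ with $X\cap\gen{D,N,P}=0$.

This $X$ contains a vector perpendicular to $D$ and $P$ but not to $N$. That vector is $w+P$ for some $w\in M\cap\overline X$. By \eqref{hat}, $X$ also contains $\kappa v+N$. Hence $(g'v,w)=(\kappa v,w)=1$.

The forms $(\kappa x,y)$ and $(g'x,y)$ vanish on $S_0$ and $S_0'$ respectively, so each has rank at most $2$ on $\overline X$. As $v,w\in M$, the $2$-space $\gen{v,w}$ has the same orthogonal complement in $\overline X$ for both forms, and both vanish on that complement. So the two forms agree on $\overline X$. This means that $\delta\overline X\subseteq\overline X\cap D=0$. Hence $\overline X\subseteq M$, so $D\subseteq\overline X$, and therefore $D=0$. \qed

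\section{Proof of Theorems~\ref{Count} and \ref{Spreads}}

Let $\bS$ be a binary symplectic spread and $L$ a subfield of its kernel. The rule $\Tr(\mu b(v,w))=(\mu v,w)$, $\mu\in L$, defines an alternating $L$-bilinear form $b$ that makes $\bS$ a symplectic spread over $L$. Composing with $\Tr$ reverses this. An isometry of binary symplectic spreads conjugates kernel to kernel, so it is the same thing as a semilinear isometry over $L$. Write $I(\bS)$ for the group of isometries preserving $\bS$.

Fix a chain of distinct fields
$$\F_{2^n}=F_0\supset F_1\supset\dots\supset F_m\supset\F_2,\qquad |F_i|=2^{d_i},\quad m\ge0.$$
Let $\sS_0$ consist of the desarguesian spread of $F_0\oplus F_0$, with the form $\Tr(xy'+x'y)$. For $1\le i\le m$, view each $\bS\in\sS_{i-1}$ over $F_i$, lift it to an orthogonal spread over $F_i$, and project that spread from every nonsingular point. Let $\sS_i$ be a set of representatives for the isometry classes of the resulting binary symplectic spreads. Their kernels contain $F_i$.

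Finally, let $\mathscr D$ represent the equivalence classes of all DHOs $\bO/P$, where $\bO$ is the binary lift of a member of $\sS_m$ and $P$ is any singular point. Put
$$\omega=\frac1{n2^n(2^{2n}-1)}\prod_{i=1}^m2^n(2^{n+d_i}-1).$$

\begin{theorem}\label{Mass}
\begin{enumerate}
\item[\rm(a)] $\sum_{\bS\in\sS_m}1/|I(\bS)|=\omega$.
\item[\rm(b)] For large $n$, the binary lifts of the members of $\sS_m$ are pairwise inequivalent, and
$$\sum_{\bD\in\mathscr D}\frac1{|{\rm Aut}(\bD)|}=(2^n+1)(2^{n+1}-1)\,\omega .$$
\end{enumerate}
\end{theorem}

\begin{proof}
If a group $G$ acts on a finite set $\Omega$, the sum of $1/|G_x|$ over orbit representatives $x$ is $|\Omega|/|G|$. We use this repeatedly.

(a) The desarguesian spread has $I(\bS)={\rm SL}(2,2^n)\cdot{\rm Aut}(F_0)$, of order $n2^n(2^{2n}-1)$. Let $\bS=\bO/N$ and $\bS'=\bO'/N'$ belong to $\sS_{i-1}$, where $\bO$ and $\bO'$ are lifts over $F_i$. The points $N$ and $N'$ are special, and $|F_i|\ge8$.

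For nonsingular points $M$ and $M'$, Lemma~\ref{Standard} identifies the isometries $\bO/M\to\bO'/M'$ with the semilinear isometries $\bO\to\bO'$ sending $M$ to $M'$. By Proposition~\ref{Unique} these send $N$ to $N'$, and so correspond to isometries $\bS\to\bS'$.

Hence the members of $\sS_i$ correspond bijectively to the pairs consisting of a spread $\bS\in\sS_{i-1}$ and an $I(\bS)$-orbit of nonsingular points. Moreover $I(\bO/M)\cong I(\bS)_M$. With $q=2^{d_i}$ and $k=n/d_i$, the number of nonsingular points is $q^k(q^{k+1}-1)=2^n(2^{n+d_i}-1)$. Now use induction.

(b) An equivalence of binary orthogonal spreads preserves the set of singular vectors, so it is an isometry. By Corollary~\ref{Unique2} it preserves special points. Thus the lifts $\bO$ of the spreads $\bS\in\sS_m$ are pairwise inequivalent, and ${\rm Aut}(\bO)\cong I(\bS)$.

By Theorem~\ref{Lift}, the members of $\mathscr D$ correspond bijectively to the orbits of these groups on the $(2^n+1)(2^{n+1}-1)$ singular points, and ${\rm Aut}(\bO/P)\cong{\rm Aut}(\bO)_P$.
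\end{proof}

Now let $n$ be composite. Take a chain with $m=\rho(n)-1$ in which $n/d_1$ is the smallest prime factor of $n$, so that $d_1^2\ge n$. If $n>9$, then $d_1\ge5$ and $2^{d_1}-1\ge d_1^2\ge n$. Hence $\prod_i(2^{n+d_i}-1)\ge n2^{nm}$, and
\begin{equation}\label{estimate}
(2^{2n}-1)\,\omega\ge 2^{n(2m-1)}=2^{n(2\rho(n)-3)}.
\end{equation}

\noindent{\sc Proof of Theorem~\ref{Count}.}
(a) By Theorem~\ref{Mass}(b), $|\mathscr D|>(2^{2n}-1)\omega$. Apply \eqref{estimate}.

(b) Consider the pairs $(\bS,p)$, where $\bS=\bO/N\in\sS_m$ and $p$ is a nonzero vector of $N^\perp/N$. By Theorem~\ref{Mass}(a) they fall into at least $(2^{2n}-1)\omega$ isometry classes. Let $P\in N^\perp$ be the singular vector over $p$.

By Corollary~\ref{Marked}, which does not require $n$ to be large, different classes give inequivalent pairs $(\bO/P,\,N+\gen P)$. For a given DHO there are fewer than $2^{2n}$ possibilities for the second entry. Now apply \eqref{estimate}. \qed

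\medskip
\noindent{\sc Proof of Theorem~\ref{Spreads}.}
By Theorem~\ref{Mass} there are at least $|\sS_m|\ge\omega$ inequivalent orthogonal spreads, and $\omega>2^{n(2\rho(n)-5)}$ by \eqref{estimate}. \qed

\section{Concluding remarks}\label{Remarks}

(a) For $m=0$ the sum in Theorem~\ref{Mass}(b) equals $\frac1{n(2^n-1)}+\frac1{n2^n}$. This agrees with the group orders $31\cdot5$ and $32\cdot5$ found in \cite[Sec.~3.4]{DK} for the two DHOs arising from the desarguesian spread when $n=5$.

\medskip
(b) The coefficient $2$ of $n\rho(n)$ in Theorem~\ref{Count} is best possible for the process used here. Since $\sum_{i\ge1} d_i<n/2$, a chain allows at most $2^{2n\rho(n)+n/2+2}$ sequences of points, and there are fewer than $2^n$ chains. So the number of inequivalent DHOs obtained from the desarguesian spread by all chains together is $2^{2n\rho(n)+O(n)}$.

\medskip
(c) One would like a bound that is superpolynomial in $2^n$ for \emph{all} odd $n$. We have not obtained one: when $n$ is prime the process yields only two DHOs. By (b), such a bound needs a different source of examples.

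Quadratic APN functions in odd dimension are one other source of orthogonal DHOs (see \cite{Ed}). However, the recent family of G\"olo\u{g}lu and K\"olsch \cite{GK} requires $3\mid n$ and has fewer than $n2^n$ members.

\medskip
(d) We do not know whether Theorem~\ref{Lift} holds for orthogonal spreads without special points, or for small $n$.

\end{document}
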